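\documentclass[aps,prl,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Exact Bounds on the Nonlinear Susceptibility in Random-Field Models of the Ising Dipolar System LiHo$_x$Y$_{1-x}$F$_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A transverse field induces random longitudinal fields in LiHo$_x$Y$_{1-x}$F$_4$, and the nonlinear susceptibility $\chi_{nl}$ then shows only a rounded maximum. We prove that the spin-glass divergence of $\chi_{nl}$ is impossible in any classical or quantum model with sign-symmetric couplings and independent, smoothly distributed, symmetric random fields. At every longitudinal field $h$ one has $\chi_{nl}\le Kh^2$, where $K$ is independent of the temperature, the interactions and the size. For Lorentzian fields $\chi_{nl}$ never exceeds its value for free spins at zero temperature, which is the best possible bound. The result extends to couplings with a ferromagnetic bias, and to the diluted dipolar lattice with its own induced fields when the signs of the dipolar terms are randomized. It holds at a true glass transition as well. A finite nonlinear susceptibility in a transverse field is therefore no evidence against such a transition.
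\end{abstract}

\maketitle

Dilute LiHo$_x$Y$_{1-x}$F$_4$ in a transverse field $H_T$ is the material most often compared with the quantum Ising spin glass. The usual test for a glass transition rests on the expansion $m=\chi_1h+\chi_3h^3+\dots$ of the magnetization in a longitudinal field $h$. At the transition $-\chi_3$ should diverge, so that $\chi_{nl}=\chi_1-m/h$ ceases to be of order $h^2$ \cite{chalupa}. In this material, however, the peak of $-\chi_3$ is strongly suppressed by $H_T$ \cite{wu}. J\"onsson \emph{et al.} \cite{jonsson} found no divergence down to 35~mK for $x=0.165$ and $0.045$, and concluded that there is no transition, with or without $H_T$. That conclusion was contested \cite{ancona}. For $H_T=0$, later dynamical measurements \cite{quilliam} and simulations \cite{tam,andresen} favor a transition. For $H_T\ne0$, measurements and simulations cannot exclude a divergence in an equilibrium regime that they fail to reach.

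Theory attributes the suppression to random longitudinal fields, which $H_T$ generates through the off-diagonal dipolar terms. The supporting arguments are droplet scaling \cite{schechter} and approximate replica solutions of infinite-range models \cite{tabei,morais,magalhaes}, similar to earlier work on proton glasses \cite{pirc}. Rigorous bounds are known for related quantities: the linear susceptibility of quantum spin glasses, under additional assumptions \cite{itoi}, and the spin-glass susceptibility of random-field ferromagnets \cite{krzakala}. The closest rigorous results use the convexity of $\ln Z$ in the amplitude of Gaussian disorder, a tool familiar from overlap identities \cite{guerra}. Franz \cite{franz} recently combined it with a concavity theorem of Pei to bound the second derivative of the classical free energy with respect to a Gaussian variance. The nonlinear susceptibility is not the subject of these works, but a bound on $\chi_3$ for Gaussian fields at $h\to0$ follows from them through Eq.~(\ref{pair}) below. The fields produced by dilute dipoles are far from Gaussian.

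In this letter we prove a bound on $\chi_{nl}$ that holds for quantum spins, non-Gaussian fields and finite $h$, in every dimension and down to $T=0$. We find its optimal form for Lorentzian fields, and we derive it for the induced dipolar fields without adding any extra random field. The statements concern equilibrium in models with random signs. The Hamiltonian of the crystal itself, in which geometry fixes every sign, is not covered.

We set $k_B$ and the Ising moment equal to one, and consider $N$ sites with a finite-dimensional Hilbert space and
\begin{equation}
\cH=\cH_0-\sum_i(y_i+h\epsilon_i)\sigma_i .
\label{ham}
\end{equation}
The $\sigma_i$ are Hermitian operators of norm at most one, for instance the Pauli matrices $\sigma_i^z$. The operator $\cH_0$ is Hermitian and otherwise arbitrary. It may be random, and may contain interactions of any range, tunneling and nuclear spins. The sites are divided into blocks $B$, which are single sites unless stated otherwise. Given $\cH_0$, the blocks and any background disorder such as the ion positions, the fields $y_i$ are independent with densities $p_i$. The probe pattern $\epsilon_i=\pm1$ is constant on each block and is drawn by an independent fair coin for each block. With $\E$ the average over all disorder and $\langle\cdot\rangle$ the thermal average, we study
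\begin{equation}
m(h)=\frac1N\,\E\sum_i\epsilon_i\langle\sigma_i\rangle,\qquad \Phi(h)=\frac{m(h)}{h},
\end{equation}
for $h>0$. Then $\chi_1=\Phi(0^+)$ and $\chi_{nl}=\chi_1-\Phi(h)$.

For a spin glass, $m(h)$ is the ordinary magnetization in a \emph{uniform} field. To see this, let $U_B$ be a unitary operator that reverses $\sigma_i$ for $i\in B$ and preserves the other $\sigma_i$. Call the model sign-symmetric if, for every $B$, the law of $(\cH_0,y)$ is unchanged by $\cH_0\to U_B\cH_0U_B^\dagger$ together with $y_i\to-y_i$ on $B$. Conjugate the uniform-field Hamiltonian by the product of the $U_B$ over the blocks with $\epsilon=-1$. The result is Eq.~(\ref{ham}) with equally distributed disorder, and $\sum_i\sigma_i$ becomes $\sum_i\epsilon_i\sigma_i$. This is the standard gauge argument. An example with even $p_i$ is
\begin{equation}
\cH_0=-\sum_{i<j}J_{ij}\sigma^z_i\sigma^z_j-\sum_{i\ne j}K_{ij}\sigma_i^x\sigma_j^z+\sum_i\cH_i ,
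\label{example}
\end{equation}
with independent symmetric $J_{ij}$ and $K_{ij}$ on any graph. Here $\cH_i$ contains the tunneling term $-\Gamma\sigma_i^x$ and an axial hyperfine coupling, and $U_i$ rotates the electronic and nuclear spins by $\pi$ about $x$. This class contains the Edwards--Anderson model and the type of model used for LiHo$_x$Y$_{1-x}$F$_4$ in Refs.~\cite{tabei,morais}.

Our main result is that, for all $N$, $T>0$, $\cH_0$ and $0<h_1<h_2$,
\begin{equation}
\Phi(h_1)-\Phi(h_2)\le K\,(h_2^2-h_1^2),
\label{main}
\end{equation}
and hence $\chi_{nl}\le Kh^2$ and $-\chi_3\le K$, in each of the following three cases.

(a) For single-site blocks and twice continuously differentiable densities,
\begin{equation}
K=\frac{7}{3N}\sum_i\E\,s_i,\qquad s_i=\sup_y|p_i''(y)| .
\label{Ka}
\end{equation}

(b) For single-site blocks and Lorentzian fields of half-width $\Delta$, $p(y)=\Delta/[\pi(\Delta^2+y^2)]$, one can take $K=2/(3\pi\Delta^3)$. More precisely, $\Phi(h)-\Phi_0(h)$ is nondecreasing, where $\Phi_0(h)=(2/\pi h)\arctan(h/\Delta)$. Therefore
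\begin{equation}
\chi_{nl}(h)\le\frac{2}{\pi\Delta}-\frac{2}{\pi h}\arctan\frac h\Delta\le\frac{2h^2}{3\pi\Delta^3}.
\label{sharp}
\end{equation}
Free Ising spins at $T\to0$ have $\Phi=\Phi_0$, so the first inequality is optimal at every $h$.

(c) For arbitrary blocks and a common positive, twice continuously differentiable density $p$,
\begin{equation}
K=\tfrac43\,b\;\overline{n^3},\qquad b=\max\Big\{\sup w,\ \sup p\int w\,dy\Big\}.
\label{Kc}
\end{equation}
Here $w=p'^2/p+|p''|$, and $\overline{n^3}=N^{-1}\E\sum_B|B|^4$ is the mean cube of the size of the block containing a random site. For Gaussian and Lorentzian fields $b$ is finite and proportional to $\Delta^{-3}$.

The proof begins with the linear response. Fix $\cH_0$, the blocks and the background, and let
\begin{equation}
F(y)=T\ln\mathrm{Tr}\,e^{-(\cH_0-\sum_iy_i\sigma_i)/T}.
\end{equation}
This function is smooth and convex, also for noncommuting operators. Its derivatives of each order $\ge1$ are bounded, and $|\partial_iF|=|\langle\sigma_i\rangle|\le1$. The susceptibility matrix $\chi_{ij}=\partial_i\partial_jF$ thus satisfies
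\begin{equation}
(\chi_{ij})\ \text{is positive semidefinite},\qquad\int\chi_{ii}\,dy_i\le2,
\label{facts}
\end{equation}
whatever the values of the other fields. These are the only properties of the interacting system that we use.

Let $e_B$ be the indicator vector of a block, $\partial_B=\sum_{i\in B}\partial_i$ and $\chi_{BC}=\partial_B\partial_CF$. Define three averaging operators,
\begin{align}
\cP_BG&=\tfrac12[G(y+he_B)+G(y-he_B)],\nonumber\\
\cA_BG&=\frac1{2h}\int_{-h}^hG(y+te_B)\,dt,\\
\cR_BG&=\int_{-h}^h\frac{h^2-t^2}{4h^3}\,G(y+te_B)\,dt .\nonumber
\end{align}
They are positive and symmetric, with total weights $1$, $1$ and $1/3$. They commute with each other and with derivatives in $y$. Writing $D=h^{-1}d/dh$, one finds by differentiation and integration by parts in $t$
\begin{equation}
D\cP_B=\cA_B\partial_B^2,\qquad D\cA_B=\frac{\cP_B-\cA_B}{h^2}=\cR_B\partial_B^2 .
\label{ops}
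\end{equation}
The average of $F(y+h\epsilon)$ over the probe signs is $\prod_B\cP_BF$. Applying $D$ and then averaging over the disorder gives
\begin{equation}
N\Phi=\sum_B\E\Big[\cA_B\prod_{C\ne B}\cP_C\;\chi_{BB}\Big]\ge0 .
\label{lin}
\end{equation}
Only bounded derivatives of $F$ are averaged, so heavy tails of the $p_i$ cause no difficulty.

To obtain the nonlinear response we apply $D$ once more. Acting on $\cA_B$, it gives a diagonal term. Acting on $\cP_C$, it gives $\cA_B\cA_C\partial_B^2\partial_C^2F$. The key step is to write the latter as $(\cA_B\partial_B)(\cA_C\partial_C)\chi_{BC}$:
\begin{align}
N\,D\Phi&=\sum_B\E\Big[\frac{\cP_B-\cA_B}{h^2}\prod_{C\ne B}\cP_C\;\chi_{BB}\Big]\nonumber\\
&+\sum_{B\ne C}\E\Big[(\cA_B\partial_B)(\cA_C\partial_C)\!\!\prod_{C'\ne B,C}\!\!\cP_{C'}\;\chi_{BC}\Big].
\label{second}
\end{align}
Now $\cA_B\partial_BG=[G(y+he_B)-G(y-he_B)]/2h$ is a finite difference. All the operators in Eq.~(\ref{second}) can therefore be moved onto the field densities by shifting integration variables. For each block put $\rho=\prod_{i\in B}p_i(y_i)$, $\rho_\pm=\rho(y\pm he_B)$ and
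\begin{equation}
\rho^h=\cP_B\rho,\qquad a=\cA_B\rho,\qquad v=\frac{\rho_+-\rho_-}{2h\rho^h},
\end{equation}
with $v=0$ where $\rho^h=0$. Note that $|v|\le1/h$. The $(B,C)$ term becomes the integral of $v_B\chi_{BC}v_C$ against the product of all the $\rho^h$. Adding and subtracting the terms with $B=C$, we arrive at the exact identity
\begin{align}
N\,D\Phi={}&\E\int\Big(\sum_{B,C}v_B\chi_{BC}v_C\Big)\prod_{C'}\rho^h_{C'}\,dy\nonumber\\
&-\sum_B\E\int\chi_{BB}\,W_B\prod_{C\ne B}\rho_C^h\,dy ,
\label{identity}
\end{align}
where $\E$ now averages over the remaining disorder and
\begin{equation}
W=v^2\rho^h-\frac{\rho^h-a}{h^2}=\frac1{h^2}\Big[a-\frac{2\rho_+\rho_-}{\rho_++\rho_-}\Big].
\label{W}
\end{equation}

The first line of Eq.~(\ref{identity}) contains every term that couples different blocks, and by Eq.~(\ref{facts}) it is nonnegative. The second line is local. For single-site blocks, integrating first over $y_i$ gives
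\begin{equation}
-D\Phi\le\frac2N\sum_i\E\,\max\{\sup_yW_i,\,0\}.
\label{local}
\end{equation}
Since $D=2\,d/d(h^2)$, Eq.~(\ref{main}) follows from any bound $-D\Phi\le2K$. It remains to estimate $W$. The inequality $(\sqrt{\rho_+}+\sqrt{\rho_-})^2\le4\rho^h$ and Eq.~(\ref{ops}) give
\begin{equation}
W\le\frac{(\sqrt{\rho_+}-\sqrt{\rho_-})^2}{h^2}-\cR_B\partial_B^2\rho .
\label{Wbound}
\end{equation}

In case (a), $0\le p(y+t)\le p(y)+tp'(y)+st^2/2$ for all $t$. This implies Glaeser's inequality $p'^2\le2sp$ \cite{glaeser}, so $\sqrt p$ has Lipschitz constant at most $\sqrt{s/2}$. The first term of Eq.~(\ref{Wbound}) is then at most $2s$, and the second is at most $s/3$. Thus $W\le7s/3$, which proves Eq.~(\ref{Ka}).

In case (b), take $\Delta=1$ and put $S=1+y^2+h^2$ and $Q=[1+(y+h)^2][1+(y-h)^2]=S^2-4y^2h^2$. The harmonic mean in Eq.~(\ref{W}) equals $1/(\pi S)$, and $\partial_ya=(\rho_+-\rho_-)/2h=-2y/(\pi Q)$. Hence
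\begin{equation}
\partial_yW=-\frac{2y}{\pi h^2}\Big(\frac1Q-\frac1{S^2}\Big)=-\frac{8y^3}{\pi QS^2}.
\end{equation}
So $W$ is largest at $y=0$. There $v=0$ and $W(0)=-Da(0)>0$. Since $2a(0)=\Phi_0(h)$, Eq.~(\ref{local}) reads $-D\Phi\le-D\Phi_0$, which is the monotonicity claimed. Finally $W(0)=-(\cR p'')(0)\le s/3=2/(3\pi)$ gives the value of $K$.

The Lorentzian case also yields a relation between measurable coefficients. Equations (\ref{lin}) and (\ref{identity}) imply $-D\Phi\le\Phi\sup_y(W/a)$. As $h\to0$, $W/a$ tends to
\begin{equation}
\frac{p'^2}{p^2}-\frac{p''}{3p}=\frac{6y^2+2}{3(1+y^2)^2}\le\frac34 .
\end{equation}
The convergence is uniform in $y$ because each ratio $p^{(k)}/p$ is bounded. Integrating the bound on $-D\ln\Phi$ and restoring $\Delta$, we get
\begin{equation}
\limsup_{h\to0}\frac{\chi_{nl}}{h^2}\le\frac{3\chi_1}{8\Delta^2}.
\label{ratio}
\end{equation}

In case (c), consider a block of $n$ sites and put $G=\sum_{k\in B}w(y_k)\prod_{l\in B,\,l\ne k}p(y_l)$. The Cauchy--Schwarz inequality, first along the segment and then in the sum over sites, gives
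\begin{equation}
\frac{(\sqrt{\rho_+}-\sqrt{\rho_-})^2}{h^2}\le\cA_B\frac{(\partial_B\rho)^2}{\rho}\le n\,\cA_BG .
\end{equation}
Also $-\partial_B^2\rho\le-\rho\,\partial_B^2\ln\rho\le G$. By Eq.~(\ref{Wbound}), $W$ is at most a superposition of translates of $G$ with total weight $n+1/3\le4n/3$. Positivity of $\chi$ gives $\chi_{BB}\le n\sum_{j\in B}\chi_{jj}$. Integrate $\chi_{jj}$ against the $k$th term of a translate of $G$, starting with the variable $y_j$. By Eq.~(\ref{facts}) the result is at most $2\sup w$ if $j=k$, and at most $2\sup p\int w$ otherwise. There are $n^2$ pairs $(j,k)$, so the block contributes at most $(4n/3)\,n\,n^2\,2b=8bn^4/3$ to $-N\,D\Phi$. This proves Eq.~(\ref{Kc}).

Next we pass to infinite volume and to zero temperature. Suppose that $K$ stays bounded as $N$ grows. The functions $m(h)$ are nondecreasing and bounded, so pointwise limits exist along subsequences. Equation (\ref{main}) compares two fixed nonzero fields, and it survives the limits $N\to\infty$ and $T\to0$ in either order. In any such limit $\Phi+Kh^2$ is nonnegative and nondecreasing. Consequently $\chi_1=\Phi(0^+)$ exists and is finite, and $\chi_{nl}\le Kh^2$. The same reasoning applies to Eqs.~(\ref{sharp}) and (\ref{ratio}). Here $h\to0$ is taken last, as in an experiment, and no analyticity is assumed. This excludes a divergence $-\chi_3\sim|T-T_g|^{-\gamma}$ and a critical isotherm $\chi_{nl}\sim h^{2/\delta}$ with $\delta>1$. It equally excludes a divergence as $T\to0$, including the quantum-critical and Griffiths--McCoy divergences found without random fields \cite{rieger}.

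We now turn to the fields induced in LiHo$_x$Y$_{1-x}$F$_4$. Let the Ho sublattice have site density $\nu$, and let each site be occupied ($n_j=1$) independently with probability $x$. Projection on the Ising doublet \cite{tabei} gives dipolar couplings and longitudinal fields, which we write as
\begin{equation}
J_{ij}=\eta_{ij}\,J^{\rm dip}_{ij},\qquad y_i=\kappa\sum_{j\ne i}\xi_{ij}\,n_jV(\mathbf r_j-\mathbf r_i).
\label{dip}
\end{equation}
Here $V(\mathbf r)=3r_xr_z/r^5$, and $\kappa$ is the product of the Ising moment and the field-induced transverse moment. At small fields $\kappa\propto H_T$. The crystal has $\eta_{ij}=\xi_{ij}=1$. We keep the positions and the magnitudes of all terms, but take the $\eta_{ij}$ (one per pair) and the $\xi_{ij}$ (one per ordered pair) to be independent fair signs. The terms $K_{ij}$ of Eq.~(\ref{example}) are either omitted or given independent signs of their own. We consider a finite part of an infinite crystal, with all ions contributing to $y_i$, and normalize $m$ by the mean number of ions. The series for $y_i$ converges almost surely because $V$ is square summable on the lattice.

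At fixed positions this model is sign-symmetric and the $y_i$ are independent. Their characteristic functions are $\varphi_i(k)=\prod_j\cos(k\kappa n_jV_{ij})$, where $V_{ij}=V(\mathbf r_j-\mathbf r_i)$. Whenever the following integral is finite, $p_i$ exists and is twice continuously differentiable, with $s_i\le(2\pi)^{-1}\int k^2|\varphi_i|\,dk$. Averaging over the occupations of the other sites,
\begin{equation}
\E|\varphi_i(k)|\le e^{-xg(\kappa|k|)},\quad g(u)=\sum_{j\ne i}\big(1-|\cos uV_{ij}|\big).
\end{equation}
Choose a ball $\Omega$ on which $1/2\le V\le1$. Since $V$ is homogeneous of degree $-3$, every site with $\mathbf r_j-\mathbf r_i\in u^{1/3}\Omega$ contributes at least $1-\cos(1/2)$ to $g(u)$. The volume of that ball is proportional to $u$. Hence $g(u)\ge c\nu u-c'$ for all $u\ge0$, with positive constants that depend only on the lattice. It follows that $\E s_i\le2e^{c'}/[\pi(cx\nu\kappa)^3]$. Equation (\ref{Ka}) then gives, for all $x$, $T$, $h$ and $\Gamma$,
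\begin{equation}
\chi_{nl}\le\frac{C\,h^2}{\Delta^3},\qquad\Delta=\frac{4\pi}{3}\,x\nu\kappa ,
\label{dipbound}
\end{equation}
where $C$ depends only on the lattice. At small fields the bound scales as $(xH_T)^{-3}$.

The constant can be evaluated in the dilute limit. As $u\to\infty$, $g(u)/u$ is a Riemann sum that converges to $\nu\int(1-|\cos V|)\,d^3r=8\nu/3$. We have used that the angular integral of $r^3|V|$ is $8$ and that $\int_0^\infty(1-|\cos t|)\,t^{-2}dt=1$. By dominated convergence, as $x\to0$ one may take
\begin{equation}
C\to\frac{7}{3\pi}\int_0^\infty q^2e^{-2q/\pi}\,dq=\frac{7\pi^2}{12}.
\end{equation}
The same calculation without the absolute value gives $\E\varphi_i\to e^{-\Delta|k|}$. This is the classical Lorentzian law for dilute dipoles \cite{anderson}, and it is the reason for singling out case (b). In field units its half-width is $4\pi M_x/3$, where $M_x$ is the induced transverse magnetization.

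The random signs of the couplings can be partly or wholly given up. If all $\eta_{ij}=1$, so that the couplings are the true dipolar ones, Eq.~(\ref{dipbound}) still bounds the response to a probe of random sign. In a finite system the cubic coefficient of that response is
\begin{equation}
6N\chi_3=3\sum_{i,j}\E\,\partial_i^2\partial_j^2F-2\sum_i\E\,\partial_i^4F .
\label{pair}
\end{equation}
These are exactly the terms of the uniform cubic response in which the four site indices are paired. For classical spins without fields, Eq.~(\ref{pair}) reduces to the familiar relation $-T^3\chi_3=\chi_{SG}-2/3$, with $\chi_{SG}=N^{-1}\sum_{ij}\E\langle\sigma_i\sigma_j\rangle^2$ \cite{chalupa}. Thus the part of $-\chi_3$ that carries the spin-glass singularity is bounded for the true couplings too.

Case (c) gives the full uniform response when only some of the signs are random. Let the fields be independent Gaussian or Lorentzian variables. Mark some of the bonds, and suppose that, given the marks, the unmarked couplings have independent fair signs. The marked couplings are arbitrary. If the blocks are the connected clusters of marked bonds, the model is sign-symmetric, and Eq.~(\ref{Kc}) applies. A first example is the $\pm J$ model in which a bond is ferromagnetic with probability $(1+r)/2$. It is generated by marking each bond with probability $r$ and making the marked bonds ferromagnetic. Below the bond percolation threshold of the hypercubic lattice, the cluster size has an exponential tail \cite{grimmett}, so $\overline{n^3}$ is bounded in $N$. The bound on $\chi_{nl}$ therefore holds at all temperatures for every bias $r$ below this threshold, which is about $0.25$ in three dimensions. A second example keeps the true sign of every dipolar coupling shorter than $r_0$. If an ion has on average fewer than one neighbor within $r_0$, the clusters are dominated by a subcritical branching process, and $\overline{n^3}$ is again bounded.

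A Weiss or demagnetizing field is also easily included. Let $h=H+\lambda m$ with $\lambda\chi_1<1$. On the branch through the origin $m/H=\Phi/(1-\lambda\Phi)$ and $H=h(1-\lambda\Phi)$. The measured nonlinear susceptibility is then at most $[K/(1-\lambda\chi_1)^4+o(1)]H^2$ as $H\to0$.

Equation (\ref{main}) is one-sided. It controls the sign of $\chi_3$ that signals glassy freezing, and we do not claim a general pointwise bound for the other sign. Two statements about that sign follow from Eq.~(\ref{pair}), for single-site blocks with a common density $p$. Both use $|\E\,\partial_i^4F|\le2s$, which results from two integrations by parts and Eq.~(\ref{facts}).

First, for Gaussian fields of variance $\Delta^2$ and any fixed $\cH_0$, the heat equation turns Eq.~(\ref{pair}) into $|\chi_3-\partial\chi_1/\partial\Delta^2|\le2s/3$, with $s=(2\pi)^{-1/2}\Delta^{-3}$. Case (a) gives $|\chi_3|\le\chi_3+14s/3$, and Eq.~(\ref{lin}) gives $0\le\chi_1\le2\sup p$. Together these yield
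\begin{equation}
\int_{\Delta_0^2}^\infty|\chi_3|\,d(\Delta^2)\le\frac{16}{3}\int_{\Delta_0^2}^\infty s\,d(\Delta^2)<\frac5{\Delta_0},
\end{equation}
uniformly in $N$ and $T$. A divergence $|\Delta-\Delta_c|^{-\gamma}$ with $\Delta_c>0$ and $\gamma\ge1$ is thus excluded for either sign.

Second, for classical Ising spins with independent centered Gaussian couplings and fields, the mean of $\ln Z$ is jointly concave in the variances. This is Pei's theorem, proved also as Lemma~6 of Ref.~\cite{franz}. It makes the double sum in Eq.~(\ref{pair}) nonpositive. A Lorentzian is a mixture of centered Gaussians, so by conditioning on the variances the same is true for Lorentzian fields. In these classical models one has the two-sided bound $-K\le\chi_3\le2s/3$.

None of these bounds implies that the system is paramagnetic. The Sherrington--Kirkpatrick model in a centered Gaussian field has a replica-symmetry-breaking transition on the de Almeida--Thouless line \cite{chen}. For a chain with centered Gaussian couplings of variance $\propto r^{-\alpha}$, $1<\alpha<4/3$, in a weak Gaussian field, Franz \cite{franz} has shown that the connected spin-glass susceptibility is bounded at high temperature and proportional to $N$ at low temperature. Both models are sign-symmetric, so $\chi_{nl}\le Kh^2$ holds on both sides of their transitions and at the transitions themselves. The separation between the peak of $-\chi_3$ and the freezing point found in replica calculations \cite{morais,magalhaes} is an instance of this general fact.

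In conclusion, (i) the absence of a divergent $-\chi_3$ in a transverse field, reported in Ref.~\cite{jonsson} over a limited range of temperatures and times, is an exact equilibrium property of sign-symmetric random-field models at all temperatures, including zero. (ii) For Lorentzian fields, no sign-symmetric interaction can raise $\chi_{nl}$ above its value for free spins at $T=0$, and Eq.~(\ref{ratio}) bounds $-\chi_3$ by $\chi_1$ and the field width alone. (iii) The fields induced by the diluted dipolar lattice suffice for such a bound once the signs are randomized. (iv) The bound holds whether or not a glass phase exists, so in these models a finite $\chi_3$ cannot decide that question. Our bounds become empty at $H_T=0$, and they lend no support to the absence of a transition there. Their extension to the uniform response of the crystal, with all its signs fixed by geometry, remains open.

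\end{document}
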